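# Short proofs of the Dell'Ambrogio–Stevenson comparison theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dell'Ambrogio and Stevenson constructed a natural spectral map from the Balmer spectrum of a tensor triangulated category to the Zariski spectrum of each of its central 2-rings. We prove their theorem directly, without developing commutative algebra for 2-rings. We also give a short proof of its principal application, $\operatorname{Spc}\mathrm D^{\rm perf}(R)\cong\operatorname{Spec}^hR$ for every graded commutative ring $R$. One explicit chain homotopy replaces both the noetherian classification theorem and the passage to the limit.

## 1. Introduction

### Definitions

A *tt-category* $\mathcal T$ is an essentially small triangulated category with a bi-exact symmetric tensor product and unit $\mathbf 1$. Its spectrum $\operatorname{Spc}\mathcal T$ is the set of prime thick tensor ideals, with basic open sets $U(x)=\{\mathcal P: x\in\mathcal P\}$ [B05]. We use the standard fact that the Verdier quotient $\mathcal T/\mathcal P$ is a tt-category, and that $\mathcal T\to\mathcal T/\mathcal P$ is tensor-exact with kernel $\mathcal P$.

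A *central 2-ring* of $\mathcal T$ is a full tensor subcategory $\mathcal R$ of invertible objects which is closed under inverses. A homogeneous *ideal* of $\mathcal R$ is a family of subgroups of the groups $\mathcal R(g,h)$ that is closed under composition with arbitrary morphisms on either side and under *twisting*, that is, tensoring with objects. An ideal $\mathfrak p$ is *prime* if it is proper and $sr\in\mathfrak p$ implies $s\in\mathfrak p$ or $r\in\mathfrak p$.

The primes form the space $\operatorname{Spec}\mathcal R$, with basic open sets $D_r=\{\mathfrak p:r\notin\mathfrak p\}$. These satisfy $D_r\cap D_s=D_{r\otimes s}$, because $r\otimes s$ is a composite of twists of $r$ and $s$, and twisting can be undone.

A space is *spectral* if it is quasi-compact, its quasi-compact open sets form a basis closed under finite intersections, and each irreducible closed subset has a unique generic point. A continuous map is *spectral* if preimages of quasi-compact open sets are quasi-compact.

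### The theorems

The main theorem of [DS14] is the following.

**Theorem A** ([DS14, Theorem 1.1]). *For every central 2-ring $\mathcal R$ of a tt-category $\mathcal T$, the formula*
$$\rho^{\mathcal R}_{\mathcal T}(\mathcal P)=\{r\in\operatorname{Mor}\mathcal R:\operatorname{cone}(r)\notin\mathcal P\}$$
*defines a spectral map of spectral spaces $\rho=\rho^{\mathcal R}_{\mathcal T}\colon\operatorname{Spc}\mathcal T\to\operatorname{Spec}\mathcal R$. If $F\colon\mathcal T\to\mathcal T'$ is tensor-exact and carries $\mathcal R$ into a central 2-ring $\mathcal R'$, then*
$$\rho^{\mathcal R}_{\mathcal T}\circ\operatorname{Spc}F=\operatorname{Spec}F\circ\rho^{\mathcal R'}_{\mathcal T'}.$$

For its principal application, let $G$ be any abelian group and $\epsilon\colon G\times G\to\mathbb Z/2$ a symmetric bilinear form. Let $R$ be a $G$-graded ring with $rs=(-1)^{\epsilon(|r|,|s|)}sr$ for homogeneous $r,s$. No finiteness hypothesis is imposed.

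**Theorem B** ([DS14, Theorem 1.2]). *The comparison map for the central 2-ring of twists $R(g)$ is a homeomorphism*
$$\operatorname{Spc}\mathrm D^{\rm perf}(R)\xrightarrow{\ \sim\ }\operatorname{Spec}^hR.$$
*It identifies the Balmer support $\{\mathcal P:E\notin\mathcal P\}$ of each perfect complex $E$ with its homological support.*

### Previous proofs

Balmer [B10] constructed the comparison map for the powers of a single invertible object. The proof of Theorem A in [DS14] has three parts:

1. Duality diagrams show that morphisms commute up to twists and isomorphisms. This is used to control composites (§2.1 there).
2. Balmer's results on tensor nilpotent morphisms are used to control sums (§3.1).
3. Spectrality is obtained from descriptions of principal ideals and annihilators, a calculus of fractions, and the spectra of localizations (§§2.2–2.6). Products of ideals and the lattice theory of [BKS] are offered as an alternative.

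Dell'Ambrogio [D] later extended the construction and compared it with spectra of multigraded rings.

The proof of Theorem B in [DS14] imports the noetherian case from [DS13], which uses graded injective modules. It then passes to the limit over noetherian subrings. The ungraded case is due to Hopkins, Neeman and Thomason [H, N, T]. For that case, Kock and Pitsch [KP] avoid noetherian approximation by using localizing subcategories of the unbounded derived category. Stevenson [St] gives a proof that builds on Balmer's theorems about the comparison map.

### What is new

The statements are those of [DS14]; the contribution is the proofs.

For Theorem A, parts 1 and 2 are replaced by a single fact: for an endomorphism $e$ of an invertible object of $\mathcal T/\mathcal P$, either $e$ or $1-e$ is invertible. We apply it to
$$e=(r+s)^{-1}r\qquad\text{and}\qquad e=r(sr)^{-1}s.$$
This argument needs no duality diagram, commutation rule or tensor power. Part 3 is replaced by Tychonoff's theorem.

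For Theorem B, we check directly that the residue fields define an inverse to $\rho$. The proof uses only bounded complexes and assumes no classification, nilpotence or surjectivity theorem. Its key step is the homotopy in Lemma 4.

Several ingredients are classical, and we reprove them where they are needed. Locality of $\operatorname{End}(\mathbf 1)$ in $\mathcal T/\mathcal P$ is due to Balmer [B10, Theorem 4.5]. The ideal in Lemma 1 is an instance of Kelly's radical [K]. For $\mathbb Z$-graded rings, Sanders [Sa, §3], citing Li, notes that graded locality can be deduced from degree zero. Lemma 2 is Hochster's patch topology argument [Ho]. The use of the cone of the evaluation map follows the classical thick subcategory arguments [H, N, T]. Statements like Lemma 4 are usually proved by dévissage; compare [MT, §2].

## 2. Proof of Theorem A

**Lemma 1.** *Let $\mathcal L$ be a tt-category in which $\mathbf 1\neq0$, and in which $x\otimes y=0$ implies $x=0$ or $y=0$. Then the non-isomorphisms form a prime ideal in the 2-ring of all invertible objects of $\mathcal L$.*

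*Proof.* We first show:

$(*)$ If $g$ is invertible and $e\in\operatorname{End}(g)$, then $e$ or $1-e$ is an isomorphism.

The equivalence $g\otimes-$ gives a ring isomorphism $\operatorname{End}(\mathbf 1)\cong\operatorname{End}(g)$, so we may take $g=\mathbf 1$. The ring $\operatorname{End}(\mathbf 1)$ acts on all objects by tensoring, naturally and compatibly with $\Sigma$. Put $C=\operatorname{cone}(e)$. For every $x$ there is an exact sequence of $\operatorname{End}(\mathbf 1)$-modules
$$0\to\operatorname{coker}\bigl(e\mid\operatorname{Hom}(x,\mathbf 1)\bigr)\to\operatorname{Hom}(x,C)\to\ker\bigl(e\mid\operatorname{Hom}(x,\Sigma\mathbf 1)\bigr)\to0.$$
The element $1-e$ acts as the identity on both ends, hence bijectively in the middle. By Yoneda, $(1-e)\otimes C$ is an isomorphism. Therefore $\operatorname{cone}(1-e)\otimes\operatorname{cone}(e)=0$. One of the factors vanishes, which proves $(*)$.

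*Sums.* Invertible objects are nonzero, so zero maps between them are not isomorphisms. If $u=r+s$ is an isomorphism, then by $(*)$ so is $u^{-1}r$ or $1-u^{-1}r=u^{-1}s$. Hence so is $r$ or $s$. The non-isomorphisms $g\to h$ are also closed under negation, so they form a subgroup.

*Composites.* Suppose that $sr$ is an isomorphism, and put $e=r(sr)^{-1}s$. Then $(1-e)r=0$ and $r\ne0$, so $1-e$ is not an isomorphism. By $(*)$, $e$ is one. Thus $r$ has a right inverse, as well as the left inverse $(sr)^{-1}s$. So $r$ is an isomorphism, and then so is $s$.

*Twists and primality.* Twisting is an equivalence, so it preserves non-isomorphisms. The non-isomorphisms therefore form an ideal. It is prime because identities and composites of isomorphisms are isomorphisms. ∎

**Lemma 2.** *Let $M$ be a set, and let $X\subseteq\{0,1\}^M$ be closed for the product of the discrete topologies. Give $X$ the coarser topology generated by the sets $W_m=\{\chi\in X:\chi(m)=1\}$. Then $X$ is spectral, and its quasi-compact open sets are the finite unions of finite intersections of the $W_m$.*

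*Proof.* The finite intersections of the $W_m$, including $X$ itself, form a basis. By Tychonoff they are compact in the product topology, hence quasi-compact in the coarser one. This gives the description of the quasi-compact open sets. The $W_m$ distinguish points, so generic points are unique.

Let $Z$ be irreducible and closed. By irreducibility, the nonempty sets $Z\cap W_m$ have the finite intersection property. They and $Z$ are closed in the product topology, so they have a common point $z\in Z$. Every basic open set that meets $Z$ contains $z$. Thus $z$ is a generic point of $Z$. ∎

*Proof of Theorem A.* Let $\mathcal P$ be prime and let $q\colon\mathcal T\to\mathcal T/\mathcal P$ be the quotient functor. Then
$$r\in\rho(\mathcal P)\iff q(r)\text{ is not an isomorphism}.\tag{1}$$
Lemma 1 applies to $\mathcal T/\mathcal P$. So $\rho(\mathcal P)$ is the preimage of a prime ideal under an additive tensor functor, and is therefore prime.

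Encode $\mathfrak p\in\operatorname{Spec}\mathcal R$ by the indicator function of its complement, defined on the set of isomorphism classes of arrows of $\mathcal R$. Encode $\mathcal P\in\operatorname{Spc}\mathcal T$ by its indicator function on the set of isomorphism classes of objects of $\mathcal T$. In both cases, each instance of an axiom for prime ideals involves at most three coordinates, so it is a closed condition. Hence Lemma 2 applies to both spaces, the sets $W_m$ being the $D_r$ and the $U(x)$ respectively. Both spaces are therefore spectral, and $\rho$ is continuous and spectral because
$$\rho^{-1}(D_r)=U(\operatorname{cone}r).$$

Finally, $\operatorname{Spc}F$ and $\operatorname{Spec}F$ are given by taking preimages under $F$. They are spectral, since they pull $U(x)$ back to $U(Fx)$ and $D_r$ back to $D_{Fr}$. Both composites in the theorem send $\mathcal P'$ to $\{r:\operatorname{cone}(Fr)\notin\mathcal P'\}$, because $F\operatorname{cone}(r)\cong\operatorname{cone}(Fr)$. ∎

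## 3. Proof of Theorem B

### Conventions

All modules and ideals are graded, and all elements are homogeneous. We take $\mathcal T=\mathrm D^{\rm perf}(R)$ to be the homotopy category of bounded complexes of finitely generated projective modules. It has the usual tensor product with signs given by $\epsilon$ [DS13, §2]. Superscripts denote cohomological degrees.

Call an element *even* if its degree lies in $2G$. Since $\epsilon(2G,G)=0$, even elements are central and move through tensor products without signs. Every square is even.

Let $\mathcal R$ consist of the objects isomorphic to some $R(g)$. The maps $R(g)\to R(h)$ are the elements of $R_{h-g}$. Up to sign, composition is multiplication and twisting leaves the element unchanged. Thus ideals of $\mathcal R$ are the same as ideals of $R$, and $\operatorname{Spec}\mathcal R=\operatorname{Spec}^hR$, with the same open sets $D_r$.

For a prime $\mathfrak p$, form $R_{\mathfrak p}$ by inverting the even elements outside $\mathfrak p$, and put $k(\mathfrak p)=R_{\mathfrak p}/\mathfrak pR_{\mathfrak p}$. Every element of $R_{\mathfrak p}$ outside $\mathfrak pR_{\mathfrak p}$ is a unit, because its square is. The usual proofs then show that Nakayama's lemma holds over $R_{\mathfrak p}$ and that all $k(\mathfrak p)$-modules are free. In particular, every complex over $k(\mathfrak p)$ is homotopy equivalent to a sum of shifted twists of $k(\mathfrak p)$.

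The *homological support* of $E$ is the set of $\mathfrak p$ for which $k(\mathfrak p)\otimes E$ is not acyclic.

### Two lemmas

**Lemma 3.** *If $E\in\mathcal T$ and $k(\mathfrak p)\otimes E$ is acyclic, then multiplication by some even $s\notin\mathfrak p$ is null-homotopic on $E$.*

*Proof.* By Nakayama's lemma, the differential into the last nonzero term of $E_{\mathfrak p}$ is surjective. That term is projective, so a contractible summand splits off. By induction on the length, $E_{\mathfrak p}$ is contractible. Since $E$ is bounded with finitely generated projective terms, we can clear denominators in a contracting homotopy. ∎

It follows that the homological support is closed, and that it equals $\{\mathfrak p:H^*(E)_{\mathfrak p}\neq0\}$.

**Lemma 4.** *Let $Y\in\mathcal T$, and let $w\colon R\to Y$ be a chain map with $w(1)\in\mathfrak pY$. There are $a_1,\dots,a_n\in\mathfrak p$ and $N\ge1$ such that $K\otimes w^{\otimes N}=0$ in $\mathcal T$, where*
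$$K=\operatorname{cone}(a_1)\otimes\dots\otimes\operatorname{cone}(a_n).$$

*Proof.* Identify $w$ with the cycle $w(1)$. Choose $r_1,\dots,r_n\in\mathfrak p$ with $w\in(r_1,\dots,r_n)Y$, and put $a_i=r_i^2$. Any product of $n+1$ of the $r_i$ repeats a factor, so
$$w^{\otimes(n+1)}\in(a_1,\dots,a_n)Y^{\otimes(n+1)}.$$
Replacing $w$ and $Y$ by these tensor powers, we may assume that $w=\sum_i a_iy_i$, where $y_i\in Y^0$ has $G$-degree $-|a_i|$. The $y_i$ need not be cycles.

The complex $K$ is the ordinary Koszul complex on the even elements $a_i$. It lies in degrees $-n,\dots,0$, and it has the usual $R$-linear homotopies $h_i\colon K^j\to K^{j-1}$ with $dh_i+h_id=a_i$. Define a homotopy from $K$ to $K\otimes Y$ by
$$H(x)=\sum_i h_i(x)\otimes y_i.$$
For $x\in K^j$, the Leibniz rule gives
$$x\otimes w-(dH+Hd)(x)=(-1)^j\sum_i h_i(x)\otimes dy_i.$$
Thus $K\otimes w$ is homotopic to a chain map $\varphi\colon K\to K\otimes Y$ with $\varphi(K^j)\subseteq K^{j-1}\otimes Y$. Consequently $K\otimes w^{\otimes(n+1)}$ is homotopic to
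$$(\varphi\otimes Y^{\otimes n})\circ\dots\circ(\varphi\otimes Y)\circ\varphi.$$
This composite lowers the degree in $K$ by $n+1$, so it is zero. ∎

### The inverse of $\rho$

*Proof of Theorem B.* Put
$$\sigma(\mathfrak p)=\{E\in\mathcal T:k(\mathfrak p)\otimes E\text{ is acyclic}\}.$$
This is a proper thick tensor ideal. It is prime because a tensor product of non-acyclic complexes over $k(\mathfrak p)$ is non-acyclic. The map $\sigma$ is continuous, since $\sigma^{-1}U(E)$ is the complement of the homological support of $E$. Also $\rho\sigma(\mathfrak p)=\mathfrak p$, since $k(\mathfrak p)\otimes\operatorname{cone}(r)$ is acyclic exactly when $r\notin\mathfrak p$.

It remains to prove $\sigma\rho(\mathcal P)=\mathcal P$, which is also the assertion about supports. Write $\mathfrak p=\rho(\mathcal P)$, $k=k(\mathfrak p)$ and $q\colon\mathcal T\to\mathcal T/\mathcal P$. By (1), $q$ inverts every element outside $\mathfrak p$.

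Let $E\in\sigma(\mathfrak p)$. Lemma 3 gives $s\notin\mathfrak p$ with $s\otimes E=0$ in $\mathcal T$. But $q(s\otimes E)$ is an isomorphism. Hence $qE=0$, that is, $E\in\mathcal P$.

Conversely, let $E\in\mathcal P$, and suppose that $k\otimes E$ is not acyclic. Form the triangle
$$E^\vee\otimes E\xrightarrow{\ \mathrm{ev}\ }R\xrightarrow{\ z\ }Y\longrightarrow\Sigma(E^\vee\otimes E),$$
where $E^\vee$ is the dual complex. Since $E\in\mathcal P$, the map $q(z)$ is an isomorphism. Since $k\otimes E$ has a shifted twist of $k$ as a summand, $k\otimes\mathrm{ev}$ is a split epimorphism. So $z(1)$ becomes a boundary in $k\otimes Y=(Y/\mathfrak pY)_{\mathfrak p}$.

Clearing denominators, we find an even $s\notin\mathfrak p$ and $y\in Y^{-1}$, of the same $G$-degree $g$, such that
$$s\,z(1)-dy\in\mathfrak pY.$$
This cycle defines a chain map $w\colon R\to Y(g)$, homotopic to the composite
$$R\xrightarrow{\ s\ }R(g)\xrightarrow{\ z(g)\ }Y(g).$$
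Hence $q(w)$ is an isomorphism.

Apply Lemma 4 to $w$. The map $q(K\otimes w^{\otimes N})$ is both zero and an isomorphism, so $K\in\mathcal P$. But no factor $\operatorname{cone}(a_i)$ of $K$ lies in $\mathcal P$, because $a_i\in\mathfrak p=\rho(\mathcal P)$. This contradicts the primality of $\mathcal P$. Hence $E\in\sigma(\mathfrak p)$. ∎

## 4. Ample families

For completeness we deduce the remaining theorem from the introduction of [DS14]. The argument is essentially theirs.

Let $X$ be a quasi-compact and quasi-separated scheme with an *ample family* of line bundles. This means that the nonvanishing loci $X_f$ of sections $f$ of their powers form a basis of $X$. Let $\mathcal R\subseteq\mathrm D^{\rm perf}(X)$ be the central 2-ring generated by the family. A point $x\in X$ determines the prime $\mathcal P_x=\{E:k(x)\otimes^{\mathbf L}E=0\}$.

**Corollary** ([DS14, Theorem 1.5]). *The map $X\to\operatorname{Spec}\mathcal R$, $x\mapsto\rho(\mathcal P_x)$, is a homeomorphism onto its image.*

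*Proof.* The preimage of $D_r$ is the open set on which the map of line bundles $r$ is an isomorphism. These sets include all the $X_f$, so they form a basis of $X$. Thus $X$ carries the topology induced by the map. Since $X$ is $T_0$, the map is also injective. ∎
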